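\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Sharp localization of directional polynomial wavelets on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we prove sharp localization bounds for the directional polynomial wavelets on $\Sp^{d-1}$, $d\geq3$. The known pointwise estimates are isotropic and treat the directionality parameter $K$ as fixed. Our estimate depends on the direction, and its constant is independent of $K$, which may be proportional to the polynomial degree. A window function with $s>1$ derivatives in $L^1$ gives decay of order $s$ for every $K$. Both this order and the dependence on $K$ are optimal. As a consequence, the wavelet expansion converges fast in $L^p(\Sp^{d-1})$, $1\leq p\leq\infty$, for all positive quadrature rules of the required degree. We also obtain anisotropic decay estimates and the exact order of the $L^p$-norms for wavelets whose aspect ratio ranges from a constant up to the order of their degree.
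\end{abstract}

\paragraph{Keywords.} Directional wavelets, polynomial frames on the sphere, localization bounds, spherical harmonics

\paragraph{Mathematics Subject Classification.} 42C15, 42C40, 33C55

\section{Introduction}
The use of polynomial frames on the sphere for local analysis, and for approximation outside of $L^2$, rests on pointwise bounds for the frame functions. For zonal systems such bounds are classical (see e.g.\ \cite{DX,NPW1,NPW2,PX}). For piecewise smooth filters, Wang, Sloan and Womersley \cite{WSW} even derived an asymptotic expansion of the kernels.

Directional polynomial wavelets were introduced on $\Sp^2$ in \cite{WMVB}, and their localization was studied in \cite{MDW,Sedge}. Schoppert \cite{S} extended the construction to all spheres $\Sp^{d-1}$. The wavelet $\Psi_K^N$ depends on a window function $\kappa$, a frequency $N$ and a directionality parameter $K$. If $\theta$ denotes the distance of $\eta$ from the north pole, the main localization result \cite[Theorem~4.1]{S} gives
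\begin{equation}\label{old}
|\Psi_K^N(\eta)|\leq \frac{c_{K,q}N^{d-1}}{(1+N\theta)^{q}}\sum_{m=0}^K(N\sin\theta)^m\leq\frac{c_{K,q}'N^{d-1}}{(1+N\theta)^{q-K}}\qquad\text{for }\kappa\in C^{3q-1}.
\end{equation}
This estimate loses $K$ orders of decay, its constant depends on $K$ in an unspecified way, and it does not distinguish between directions. Later, Hasannasab, Kaldewey and Schoppert \cite{HKS} treated a wider class of frames, measuring localization by the spatial variance. A direction-dependent pointwise bound was proved in \cite{Scurv} for polynomial curvelets. These form one particular family, built from the harmonics $\operatorname{Re}(\eta_d+\ii\eta_{d-1})^n$, and have aspect ratio $\sqrt N$.

In this paper, we prove a direction-dependent bound for the wavelets of \cite{S} with arbitrary directionality components. It is uniform in $K$ as long as $K/N$ stays below a fixed number smaller than $1/2$. We encode the components in a polynomial $\chi$ on $\Sp^{d-2}$. Theorem~\ref{main} states that, in a cap of radius about $K/N$, the wavelet is dominated by an average of ridges of width $1/N$ with weight $|\chi|$. Outside of this cap it decays at the full rate permitted by $\kappa$. In particular, if $\kappa$ has $s>1$ derivatives in $L^1$, then
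\[
|\Psi_K^N(\eta)|\leq c\,\frac{(K+1)^{s-1/2}N^{d-1}}{(1+N\theta)^s},\qquad N\geq4(K+1),
\]
with $c$ independent of $K$. Neither $s$ nor $s-1/2$ can be improved. Under the hypothesis of \eqref{old}, the exponent $q-K$ is thus replaced by $3q-1$. We then remove the additional assumption on the sampling grid from the $L^p$-convergence result of \cite{S}, and we determine the shape of the wavelets of optimal directionality proposed there.

We note that for $K=0$ the decay rate in Theorem~\ref{main} is the one found in \cite{WSW} for piecewise smooth filters. What is new is the uniformity in $K$ and the dependence on the direction. Our model is the representation of Euclidean steerable wavelets (see e.g.\ \cite{WU}) as superpositions of plane waves, which is Fourier inversion in polar coordinates. We construct a spherical substitute for these plane waves and estimate it by commuting two three-term recurrences. This replaces the reduction to derivatives of zonal kernels used in \cite{Sedge,S}.

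The article has the following structure. Section~\ref{sec2} collects facts about spherical harmonics and window functions. The plane wave kernel is constructed in Section~\ref{sec3}. In Section~\ref{sec4}, we prove the localization bound and its sharpness. Section~\ref{sec5} deals with approximation in $L^p(\Sp^{d-1})$, and Section~\ref{sec6} with explicit highly directional wavelets.

\section{Preliminaries}\label{sec2}
In this section, we fix the notation and prove three auxiliary results. Standard facts on spherical harmonics and Gegenbauer polynomials are taken from \cite{DX,Sz,V}. Throughout, $d\geq3$ and
\[
\lambda=\frac{d-2}{2},\qquad \alpha=\frac{d-3}{2},\qquad \nu=n+\lambda .
\]
Unless stated otherwise, positive constants $c$, and those implied by $\sim$, depend only on $d$, on the parameters $s,\delta$ introduced below, and on their indices.

Let $\omega_{d-1}$ be the surface measure on $\Sp^{d-1}$ with total mass $1$. We identify $\Sp^{d-2}$ with the equator and always write
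\[
\eta=\cos\theta\,e^d+\sin\theta\,\xi,\qquad\theta\in[0,\pi],\quad\xi\in\Sp^{d-2}.
\]
Let $\Hh_n^d$ be the space of spherical harmonics of degree $n$, and let $\Pi_n(\Sp^{d-1})$ be the space of polynomials of degree at most $n$. The dimension $D_n=\dim\Hh_n^d$ is a polynomial in $n$ of degree $2\lambda$ with positive coefficients, and $\|f\|_\infty\leq\sqrt{D_n}\|f\|_2$ on $\Hh_n^d$. The reproducing kernel of $\Hh_m^{d-1}$ is $Z_m(\langle\xi,u\rangle)$, where $Z_m=\frac{m+\alpha}{\alpha}C_m^\alpha$ for $d>3$. For $d=3$ we have $Z_0=1$ and $Z_m(\cos\varphi)=2\cos m\varphi$, $m\geq1$. The squared $L^2$-norm of this kernel in $\xi$ is $d_m=\dim\Hh_m^{d-1}$, and $\sum_{m\leq K}d_m\sim(K+1)^{2\lambda}$.

For $0\leq m\leq n$, let $y_{n,m}(\theta)$ be the positive multiple of $\sin^m\theta\,C_{n-m}^{m+\lambda}(\cos\theta)$ with norm $1$ in $L^2(\Sp^{d-1})$. Then $\Hh_n^d$ consists of the functions
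\[
f(\eta)=\sum_{m=0}^ny_{n,m}(\theta)f_m(\xi),\qquad f_m\in\Hh_m^{d-1},
\]
and $\|f\|_2^2=\sum_m\|f_m\|_2^2$. We call the $m$-th summand the component of order $m$ with respect to the pole $e^d$. Other poles are treated by rotation.

For fixed $u\in\Sp^{d-2}$, let $L=\eta_d\,\partial_u-\langle\eta,u\rangle\,\partial_{e^d}$ be the generator of the rotations in the plane spanned by $u$ and $e^d$. We define
\begin{gather*}
E_{n,m}(\eta)=\ii^my_{n,m}(\theta)Z_m(\langle\xi,u\rangle),\\
a(n,z)=\frac12\sqrt{1-\frac{z^2-1/4}{\nu(\nu+1)}},\qquad R(n,z)=\sqrt{\nu^2-z^2},
\end{gather*}
as well as $b_m^\pm=\frac12\big(1\pm\frac{\alpha}{m+\alpha}\big)$ for $m\geq1$ and $b_0^+=1$.

\begin{lemma}\label{rec}
Let $0\leq m<n$ and $z=m+\alpha$. Then, omitting terms with index $m-1$ if $m=0$,
\begin{align}
\cos\theta\;y_{n,m}&=a(n,z)\,y_{n+1,m}+a(n-1,z)\,y_{n-1,m},\label{rec1}\\
-\ii LE_{n,m}&=b_{m+1}^-R(n,z+\tfrac12)\,E_{n,m+1}+b_{m-1}^+R(n,z-\tfrac12)\,E_{n,m-1}.\label{rec2}
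\end{align}
\end{lemma}
\begin{proof}
Equation \eqref{rec1} is the recurrence of the orthonormal Gegenbauer polynomials of index $m+\lambda$. Equation \eqref{rec2} is a case of the classical Gelfand--Tsetlin formulas, which we verify because the signs matter. On functions of $\theta$ and $t=\langle\xi,u\rangle$ we have $L=t\,\partial_\theta+\cot\theta\,(1-t^2)\,\partial_t$. The recurrence and differentiation formulas for Gegenbauer and Chebyshev polynomials give
\begin{align*}
tZ_m&=b_{m+1}^-Z_{m+1}+b_{m-1}^+Z_{m-1},\\
(1-t^2)Z_m'&=-m\,b_{m+1}^-Z_{m+1}+(m+2\alpha)\,b_{m-1}^+Z_{m-1},\\
y_{n,m}'-m\cot\theta\,y_{n,m}&=-R(n,z+\tfrac12)\,y_{n,m+1},\\
y_{n,m}'+(m+2\alpha)\cot\theta\,y_{n,m}&=R(n,z-\tfrac12)\,y_{n,m-1}\qquad(m\geq1).
\end{align*}
Inserting these into $L(y_{n,m}Z_m)$ and multiplying by $\ii^{m-1}$ yields \eqref{rec2}.
\end{proof}

\begin{lemma}\label{loworder}
Let $n\geq1$ and $K\in[0,\infty)$. If $f\in\Hh_n^d$ has only components of order at most $K$, then
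\[
|f(\eta)|\leq c\,n^\lambda\Big(1+\frac{n\sin\theta}{K+1}\Big)^{-\lambda}\|f\|_2 .
\]
\end{lemma}
\begin{proof}
If $\nu\sin\theta<4(K+\alpha+1)$, we use $\|f\|_\infty\leq\sqrt{D_n}\|f\|_2$. Otherwise, it suffices to prove $|y_{n,m}(\theta)|\leq c\sin^{-\lambda}\theta$ for $m\leq K$, because
\[
\sum_{m\leq K}|f_m(\xi)|\leq\sum_{m\leq K}\sqrt{d_m}\,\|f_m\|_2\leq c\,(K+1)^\lambda\|f\|_2 .
\]
We apply Sonin's method \cite[Section~7.31]{Sz}. With $z=m+\alpha$, the function $w(t)=\sin^\lambda t\;y_{n,m}(t)$ satisfies $\int_0^\pi w^2\leq c$ and, by \cite[(4.7.11)]{Sz},
\[
w''+vw=0,\qquad v(t)=\nu^2-\frac{z^2-1/4}{\sin^2t}.
\]
The interval $I=\{t\in(0,\pi):\nu\sin t\geq2(z+1)\}$ contains $\theta$ and $[\pi/6,5\pi/6]$. On $I$ we have $\frac34\nu^2\leq v\leq\frac54\nu^2$, and $v$ is monotone on each half of $I$. The function $W=w^2+(w')^2/v$ satisfies $|W'|\leq W|v'|/v$, so $\max_IW\leq c\min_IW$. For a fixed smooth $\varphi\geq0$ with support in $[\pi/6,5\pi/6]$ and integral $1$, integration by parts gives
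\[
\int\varphi\,(w')^2=\int(\varphi v+\varphi''/2)\,w^2\leq c\,\nu^2 .
\]
Hence $\min_IW\leq\int\varphi W\leq c$, and $|w(\theta)|\leq c$ follows.
\end{proof}

A \emph{window} is a continuous function $\kappa$ on $\mathbb R$ with support in $[1/2,2]$. We call it \emph{admissible} if $\kappa(t)=\sqrt{\phi^2(t/2)-\phi^2(t)}$ for a non-increasing $\phi$ which equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. For real $s>1$, let $\mathcal B^s$ be the space of windows with
\[
\|\kappa\|_{(s)}=\|\kappa\|_{L^1}+\sup_{h>0}h^{-s}\|\Delta_h^{\lfloor s\rfloor+1}\kappa\|_{L^1}<\infty,\qquad\Delta_hf=f(\cdot+h)-f.
\]
These are the windows in the Besov space $B^s_{1,\infty}(\mathbb R)$. For integer $s$, the space $\mathcal B^s$ contains every window in $C^s$, and every window whose $s$-th derivative is a finite measure. For sequences we write $\Delta\beta(n)=\beta(n+1)-\beta(n)$ and $\nabla\beta(n)=\beta(n)-\beta(n-1)$. Sums over $T$ run through the dyadic numbers $1,2,4,\dots$, and we will use
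\begin{equation}\label{dyadic}
\sum_TT^{-s}\min(1,T/x)^r\leq c_r(1+x)^{-s},\qquad x\geq0,\quad r>s.
\end{equation}

\begin{lemma}\label{split}
Let $\kappa\in\mathcal B^s$, $N\in\mathbb N$ and $\delta\in(0,1]$. Then $\sqrt{D_n}\,\kappa(n/N)=\sum_{T\leq N}\beta_T(n)$, where the sequences $\beta_T$ are supported in $[N/(2+\delta/4),3N]$ and
\[
\sum_n|\Delta^k\beta_T(n)|\leq c_k\|\kappa\|_{(s)}N^{\lambda+1}T^{-s}(T/N)^k,\qquad k\in\mathbb N_0 .
\]
\end{lemma}
\begin{proof}
Let $\|\kappa\|_{(s)}=1$. By the Littlewood--Paley description of $B^s_{1,\infty}$ \cite[Section~2.5.12]{T}, we have $\kappa=\sum_Tf_T$, where $\hat f_T$ is supported in $[-2T,2T]$ and $\|f_T\|_{L^1}\leq cT^{-s}$. Bernstein's inequality gives $\|f_T^{(k)}\|_{L^1}\leq c_kT^{k-s}$. In particular, the series converges uniformly and $\|\kappa\|_\infty\leq c$. Choose a smooth $\varphi$ which equals $1$ on $[1/2,2]$ and is supported in $[1/(2+\delta/4),3]$. Put $g_T(t)=\sqrt{D_{Nt}}\,\varphi(t)f_T(t)$ and $\beta_T(n)=g_T(n/N)$. Then $\|g_T^{(k)}\|_{L^1}\leq c_kN^\lambda T^{k-s}$ and
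\[
\sum_n|\beta_T(n)|\leq N\|g_T\|_{L^1}+\|g_T'\|_{L^1},\qquad\sum_n|\Delta^k\beta_T(n)|\leq N^{1-k}\|g_T^{(k)}\|_{L^1}\quad(k\geq1).
\]
This proves the estimate for $T\leq N$. The sum of all $\beta_T$ with $T>N$ has $\ell^1$-norm at most $cN^{\lambda+1-s}$, so it can be added to the term with the largest $T\leq N$.
\end{proof}

Finally, we recall the wavelets of \cite{S}. The standard basis of $\Hh_n^d$ has the form $Y_k^{d,n}(\eta)=y_{n,|k_1|}(\theta)Y_k(\xi)$, where the $Y_k$ with $|k_1|=m$ are an orthonormal basis of $\Hh_m^{d-1}$. For $N\in\mathbb N$ and $K\in\mathbb N_0$,
\[
\Psi_K^N=\sum_n\sum_{|k_1|\leq\min(n,K)}\sqrt{D_n}\;\kappa\Big(\frac nN\Big)\,\zeta_k^n\,Y_k^{d,n},
\]
where $\sum_k|\zeta_k^n|^2=1$, and $\zeta_k^n=\zeta_k$ is independent of $n$ for $n\geq K$. Estimating each degree separately gives
\begin{equation}\label{trivial}
\|\Psi_K^N\|_\infty\leq\sum_nD_n|\kappa(n/N)|\leq c\,\|\kappa\|_{(s)}N^{d-1}.
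\end{equation}
We define the \emph{directional profile} $\chi=\sum_k(-\ii)^{|k_1|}\zeta_kY_k$. It can be any element of $\Pi_K(\Sp^{d-2})$ with $\|\chi\|_2=1$. If $\chi_m$ is its projection onto $\Hh_m^{d-1}$, then for $N\geq2K$
\begin{equation}\label{psi}
\Psi_K^N(\eta)=\sum_n\sqrt{D_n}\;\kappa\Big(\frac nN\Big)\sum_{m=0}^K\ii^my_{n,m}(\theta)\,\chi_m(\xi).
\end{equation}

\section{Constructing a plane wave kernel}\label{sec3}
In this section, we estimate a kernel which maps $\chi$ to $\Psi_K^N$. Fix $s>1$ and $\delta\in(0,1]$, and let $1\leq M\leq N/(2+\delta)$. For an even function $h\in C^\infty(\mathbb R)$ supported in $[-1,1]$, we define
\[
G_{h,M}(\eta,u)=\sum_{n,m\geq0}\sqrt{D_n}\;\kappa\Big(\frac nN\Big)\,h\Big(\frac{m+\alpha}{M}\Big)\,\ii^my_{n,m}(\theta)Z_m(\langle\xi,u\rangle).
\]
We will see that $G_{h,M}(\cdot,u)$ is concentrated near the hyperplane orthogonal to $u$.

A \emph{symbol} is a compactly supported function $\sigma(n,z)$ on $\mathbb Z\times\mathbb R$ which is smooth and even in $z$. For $1\leq T\leq N$, we measure symbols and their derivatives by
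\[
\|\sigma\|_{[p]}=\max_{k,\ell\leq p}\;(N/T)^kM^\ell\sum_n\sup_z|\Delta^k\partial_z^\ell\sigma(n,z)| .
\]
By Lemma~\ref{split}, the symbols $\sigma_T(n,z)=\beta_T(n)h(z/M)$ satisfy
\begin{equation}\label{sigmaT}
\|\sigma_T\|_{[p]}\leq c_p\|\kappa\|_{(s)}\|h\|_{C^p}N^{\lambda+1}T^{-s}.
\end{equation}
All symbols below arise from the $\sigma_T$. The number of shifts and differences applied to them, including those in the norms, is bounded in terms of $d$ and $s$. We can therefore fix $P=P(d,s)$ and $N_0=N_0(d,s,\delta)$ such that, for $N\geq N_0$, all symbols are supported in, and all coefficients are evaluated in, the set
\[
Q=\{(n,z)\in\mathbb R^2: N/(2+\delta/2)\leq n\leq4N,\ |z|\leq M+P\},
\]
and such that $|z|\leq(1-\delta/10)\,n$ on $Q$. We assume $N\geq N_0$ in the next three lemmas.

For a linear operator we write $A=\Oo(\tau)$ if $\|A\sigma\|_{[p]}\leq c_p\tau\|\sigma\|_{[p+p_0]}$, with $c_p$ and $p_0$ independent of $N$, $M$ and $T$. These bounds multiply under composition. Bounded shifts in either variable are $\Oo(1)$, while $\Delta,\nabla=\Oo(T/N)$ and $\partial_z=\Oo(1/M)$. A \emph{multiplier of size} $\tau$ is a smooth function $\rho$ on $Q$, even in $z$, with
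\[
|\partial_n^k\partial_z^\ell\rho|\leq c_{k,\ell}\,\tau N^{-k}M^{-\ell}.
\]
By the Leibniz rule and $T\geq1$, multiplication by $\rho$ is $\Oo(\tau)$. Since $|z|/n$ stays away from $1$, the function $R$ is a multiplier of size $N$, and $\Delta R$, $\nabla R$ have size $1$. Also, $w=(z^2-1/4)/(\nu(\nu+1))$ has size $M^2/N^2$, and $2a-1=-w/(1+\sqrt{1-w})$. Thus, with $V(n,z)=a(n,z)+a(n-1,z)$,
\begin{equation}\label{sizes}
a-\tfrac12\quad\text{and}\quad V-1\quad\text{are multipliers of size }M^2/N^2 .
\end{equation}

For a multiplier $\rho$, we put $F_t(n,z)=\rho(n,z+t/2)\,\sigma(n,z+t)$ and
\[
B_\rho\sigma=\frac{F_1+F_{-1}}2+\alpha\,\frac{F_1-F_{-1}}{2z}.
\]

\begin{lemma}\label{Brho}
If $\rho$ has size $\tau$, then $B_\rho$ maps symbols to symbols and $B_\rho-\rho=\Oo(\tau/M^2)$. In particular, $B_\rho=\Oo(\tau)$.
\end{lemma}
\begin{proof}
We have $F_t(n,-z)=F_{-t}(n,z)$. Hence $f=F_1-F_{-1}$ is odd in $z$, and $B_\rho\sigma$ is smooth and even. For $|t|\leq1$, the map $\sigma\mapsto\partial_t^jF_t$ is $\Oo(\tau M^{-j})$. The claim now follows from $F_0=\rho\sigma$ and the identities
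\begin{gather*}
F_1+F_{-1}-2F_0=\int_{-1}^1(1-|t|)\,\partial_t^2F_t\dd t,\\
f=\int_{-1}^1\partial_tF_t\dd t,\qquad\frac{f(n,z)}z=\int_0^1(\partial_zf)(n,tz)\dd t.\qedhere
\end{gather*}
\end{proof}

After a rotation about the north pole, we may assume that $u=e^{d-1}$. Let $L_{ij}=\eta_i\partial_j-\eta_j\partial_i$ and $\Omega=-\sum_{i<j}L_{ij}^2$, and let $\Omega_k$ be the same sum restricted to $i,j\neq k$. Then $\Omega$ acts on $\Hh_n^d$ as $\nu^2-\lambda^2$. On components of order $m$ with respect to the pole $e^k$, the operator $\Omega_k$ acts as $(m+\alpha)^2-\alpha^2$. To each symbol we assign the polynomial
\[
S\sigma=\sum_{n,m\geq0}\sigma(n,m+\alpha)\,E_{n,m}.
\]

\begin{lemma}\label{ops}
There are operators $A_1=\Oo(T/N)$ and $A_2=\Oo(N^2/M^2)$ on symbols such that
\[
\langle\eta,u\rangle\,S\sigma=SA_1\sigma,\qquad\Omega_{d-1}S\sigma=SA_2\sigma .
\]
\end{lemma}
\begin{proof}
Let $B=B_R$ and $X=V+\nabla a\Delta$, that is,
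\[
X\sigma(n,z)=a(n,z)\,\sigma(n+1,z)+a(n-1,z)\,\sigma(n-1,z).
\]
Lemma~\ref{rec} gives
\[
\eta_d\,S\sigma=SX\sigma,\qquad LS\sigma=\ii\,SB\sigma .
\]
For the coefficient of $E_{n,0}$, the second identity requires $B\sigma=F_1$ at $z=\alpha$. This is clear if $\alpha>0$, and it follows from evenness if $\alpha=0$.

Since $L\eta_d=-\langle\eta,u\rangle$, we can take $A_1=-\ii[B,X]$. Multipliers commute with each other, so
\[
[B,X]=[B-R,V-1]+\nabla\,[B-R,a-\tfrac12]\,\Delta+[B,\nabla]\,a\Delta+\nabla a\,[B,\Delta].
\]
Lemma~\ref{Brho} gives $B-R=\Oo(N/M^2)$. By \eqref{sizes} and $T\leq N$, the first two terms are therefore $\Oo(1/N)$. Moreover,
\[
[B,\nabla]\sigma=-B_{\nabla R}\big(\sigma(\cdot-1,\cdot)\big),\qquad[B,\Delta]\sigma=-B_{\Delta R}\big(\sigma(\cdot+1,\cdot)\big).
\]
These two commutators are $\Oo(1)$, so the last two terms are $\Oo(T/N)$.

The function $S\sigma$ depends only on $\eta_{d-1}$ and $\eta_d$, and is thus annihilated by $L_{ij}$ for $i,j\leq d-2$. On such functions, $\Omega=\Omega_d+\Omega_{d-1}-L^2$. Hence we can take
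\[
A_2=R^2-B^2+\alpha^2-\lambda^2=-R(B-R)-(B-R)B+\alpha^2-\lambda^2,
\]
which is $\Oo(N^2/M^2)$.
\end{proof}

The bound for $A_2$ says that $S\sigma$ essentially has order at most $N/M$ with respect to the pole $u$. This leads to a pointwise estimate which does not involve $M$.

\begin{lemma}\label{base}
There is $p=p(d)$ such that $|S\sigma(\eta)|\leq cN^\lambda|\cos\theta|^{-\lambda}\|\sigma\|_{[p]}$ for $\theta\neq\pi/2$.
\end{lemma}
\begin{proof}
Let $g_n$ be the projection of $S\sigma$ onto $\Hh_n^d$. Then
\[
\|g_n\|_2^2=\sum_md_m|\sigma(n,m+\alpha)|^2\leq cM^{2\lambda}\sup_z|\sigma(n,z)|^2 .
\]
We apply this to $\sigma$ and to $(M^2N^{-2}A_2)^d\sigma$. As $\Omega_{d-1}$ preserves $\Hh_n^d$, the numbers
\[
\varepsilon_n=\|g_n\|_2+\|(M^2N^{-2}\Omega_{d-1})^dg_n\|_2
\]
satisfy $\sum_n\varepsilon_n\leq cM^\lambda\|\sigma\|_{[p]}$.

Now write $g_n=\sum_{j\geq0}g_{n,j}$ according to the order with respect to the pole $u$. Here $g_{n,0}$ contains the orders in $[0,N/M]$, and $g_{n,j}$, $j\geq1$, those in $(2^{j-1}N/M,2^jN/M]$. The eigenvalue of $\Omega_{d-1}$ is at least the square of the order, so $\|g_{n,j}\|_2\leq c\,4^{-jd}\varepsilon_n$. Since $u\perp e^d$, we have $\sin\dist(\eta,u)\geq|\cos\theta|$. Lemma~\ref{loworder} with the pole $u$ yields
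\[
|g_{n,j}(\eta)|\leq c\,\Big(\frac{2^jN}{M|\cos\theta|}\Big)^\lambda4^{-jd}\varepsilon_n .
\]
Summation over $j$ and $n$ finishes the proof.
\end{proof}

\begin{proposition}\label{kernel}
Let $\kappa\in\mathcal B^s$ and $1\leq M\leq N/(2+\delta)$. There is $p=p(d,s)$ such that, for $\theta\neq\pi/2$ and $u\in\Sp^{d-2}$,
\[
|G_{h,M}(\eta,u)|\leq\frac{c\,\|\kappa\|_{(s)}\|h\|_{C^p}N^{d-1}}{|\cos\theta|^\lambda\,(1+N|\langle\eta,u\rangle|)^s}.
\]
\end{proposition}
\begin{proof}
For $N<N_0$, only finitely many pairs $(n,m)$ occur and the claim is clear. Otherwise we write $G_{h,M}(\cdot,u)=\sum_{T\leq N}S\sigma_T$ and put $r=\lfloor s\rfloor+1$. By Lemma~\ref{ops}, $\langle\eta,u\rangle^rS\sigma_T=SA_1^r\sigma_T$. We apply Lemma~\ref{base} to $\sigma_T$ and to $A_1^r\sigma_T$. With \eqref{sigmaT} and $2\lambda+1=d-1$, this gives
\[
|S\sigma_T(\eta)|\leq c\,\|\kappa\|_{(s)}\|h\|_{C^p}N^{d-1}|\cos\theta|^{-\lambda}\,T^{-s}\min\Big(1,\frac T{N|\langle\eta,u\rangle|}\Big)^r .
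\]
The assertion follows from \eqref{dyadic}.
\end{proof}

\section{Localization and sharpness}\label{sec4}
We can now prove the main result. As $\delta$ is arbitrary, it covers almost the whole range $N\geq2K$ in which the profile determines the wavelet.

\begin{theorem}\label{main}
Let $d\geq3$, $s>1$, $\delta\in(0,1]$ and $\kappa\in\mathcal B^s$. Let $N\geq(2+2\delta)(K+1)$, let $\Psi_K^N$ have the directional profile $\chi$, and put
\[
\theta_*=\arcsin\frac{(2+\delta)(K+1)}N .
\]
For $\theta\leq\theta_*$ it holds that
\begin{equation}\label{near}
|\Psi_K^N(\eta)|\leq c\,\|\kappa\|_{(s)}N^{d-1}\int_{\Sp^{d-2}}\frac{|\chi(u)|}{(1+N|\langle\eta,u\rangle|)^s}\dd\omega_{d-2}(u),
\end{equation}
and for $\theta\geq\theta_*$ it holds that
\begin{equation}\label{far}
|\Psi_K^N(\eta)|\leq\frac{c\,\|\kappa\|_{(s)}N^{d-1}}{(1+N\theta)^s}\Big(1+\frac{N\sin\theta}{K+1}\Big)^{-\frac{d-2}2}.
\end{equation}
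The constant $c$ depends only on $d$, $s$ and $\delta$.
\end{theorem}
\begin{proof}
Let $\|\kappa\|_{(s)}=1$ and $M=(1+\delta/8)(K+\alpha+1)$. We fix $h$ as in Section~\ref{sec3} with $h(t)=1$ for $|t|\leq1/(1+\delta/8)$, so that $h((m+\alpha)/M)=1$ for $m\leq K$. Since $(1+\delta/8)(2+\delta)<2+2\delta$, there is $N_1=N_1(d,s,\delta)\geq N_0$ such that $M\leq N/(2+\delta)$ for $N\geq N_1$. For these $N$, equation \eqref{psi} and the reproducing property of $Z_m$ give
\[
\Psi_K^N(\eta)=\int_{\Sp^{d-2}}G_{h,M}(\eta,u)\,\chi(u)\dd\omega_{d-2}(u).
\]
As $\sin\theta_*\leq(2+\delta)/(2+2\delta)<1$, estimate \eqref{near} follows from Proposition~\ref{kernel}. If $N<N_1$, then $K$ is bounded. Hence $\|\chi\|_1\geq c$, and \eqref{near} follows from \eqref{trivial}.

Now let $\theta\geq\theta_*$. By \eqref{trivial}, we may assume that $N\theta\geq C$ for a large constant $C\geq\pi N_1$. With $\theta'=\min(\theta,\pi/2)$, we have both $N\sin\theta'\geq(2+\delta)(K+1)$ and $N\sin\theta'\geq C/\pi$. Thus, on $Q$,
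\[
\frac{|z|}n\leq\Big(\frac{(2+\delta/2)(1+\delta/8)}{2+\delta}+\frac cC\Big)\sin\theta'\leq\Big(1-\frac\delta{20}\Big)\sin\theta'
\]
if $C$ is large enough. The definition of $a$ and $\lambda\geq1/2$ imply $V\geq\sqrt{1-z^2/n^2}$. Therefore
\[
V-\cos\theta\geq\sqrt{1-(1-\delta/20)^2\sin^2\theta'}-\cos\theta'\geq c\,\theta^2 .
\]
By \eqref{sizes} and $M/N\leq c\,\theta$, the function $(V-\cos\theta)^{-1}$ is a multiplier of size $\theta^{-2}$. Consequently, uniformly in $\theta$,
\[
U=-\nabla a\Delta\,(V-\cos\theta)^{-1}=\Oo\big(T^2/(N\theta)^2\big).
\]
For any symbol, $\sigma-U\sigma=(X-\cos\theta)\tilde\sigma$ with $\tilde\sigma=\sigma/(V-\cos\theta)$. So \eqref{rec1} shows that
\[
\sum_n\sigma(n,m+\alpha)\,y_{n,m}(\theta)=\sum_nU\sigma(n,m+\alpha)\,y_{n,m}(\theta).
\]
Let $r_T=\lceil s\rceil$ if $T\leq N\theta$, and $r_T=0$ otherwise. Then
\[
\Psi_K^N(\eta)=\sum_{T\leq N}\sum_n\sum_{m=0}^KU^{r_T}\sigma_T(n,m+\alpha)\;\ii^my_{n,m}(\theta)\,\chi_m(\xi).
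\]
We regard the coefficients $U^{r_T}\sigma_T(n,m+\alpha)$ as fixed numbers. The innermost sum is then the value at $\eta$ of an element of $\Hh_n^d$ with orders at most $K$ and with $L^2$-norm at most $\sup_z|U^{r_T}\sigma_T(n,z)|$. Lemma~\ref{loworder} and \eqref{sigmaT} give
\[
|\Psi_K^N(\eta)|\leq cN^{d-1}\Big(1+\frac{N\sin\theta}{K+1}\Big)^{-\lambda}\sum_TT^{-s}\min\Big(1,\frac T{N\theta}\Big)^{2\lceil s\rceil},
\]
and \eqref{far} follows from \eqref{dyadic}.
\end{proof}

From now on we take $\delta=1$. Then $N\theta_*\leq5(K+1)$ and $\sin\theta_*\leq3/4$.

\begin{corollary}\label{iso}
Let $\kappa\in\mathcal B^s$ and $N\geq4(K+1)$. For all $\eta\in\Sp^{d-1}$,
\begin{equation}\label{isoeq}
|\Psi_K^N(\eta)|\leq c\,\|\kappa\|_{(s)}N^{d-1}\min\Big(\frac1{(1+N\theta)^{1/2}},\ \frac{(K+1)^{s-1/2}}{(1+N\theta)^s}\Big).
\end{equation}
Moreover, $|\Psi_K^N(\eta)|\leq c\,\|\kappa\|_{(s)}(K+1)^sN^{d-1}(1+N\theta)^{-s}$ holds for all $N$ and $K$.
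\end{corollary}
\begin{proof}
For $\theta\geq\theta_*$, estimate \eqref{isoeq} is weaker than \eqref{far}. Let $\theta\leq\theta_*$. The distribution of $\langle\xi,u\rangle$ under $\omega_{d-2}$ has a bounded density on $[-1/2,1/2]$, so
\[
\int_{\Sp^{d-2}}(1+N\sin\theta\,|\langle\xi,u\rangle|)^{-2s}\dd\omega_{d-2}(u)\leq\frac c{1+N\theta}.
\]
Thus \eqref{near} and the Cauchy--Schwarz inequality give the first bound in \eqref{isoeq}. It implies the second one, since $1+N\theta\leq6(K+1)$. For $N<4(K+1)$, the last claim follows from \eqref{trivial}.
\end{proof}

The choice $s=3q-1$ contains \eqref{old}. Next, we show that our bounds are attained.

\begin{proposition}\label{sharp}
Let $s>1$ and $N\geq4(K+1)$.
\begin{enumerate}
\item[(a)] Let $\kappa\in\mathcal B^s$, $\kappa\neq0$, and let $N$ be large in terms of $\kappa$. For every $K$ there are a profile and a point $\eta$ with $N\theta\sim K+1$ and $|\Psi_K^N(\eta)|\geq cN^{d-1}(K+1)^{-1/2}$. Here the constants also depend on $\kappa$.
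\item[(b)] There is $C=C(d,s)$ with the following property. If $C(K+1)\leq T\leq N$, then there are $\kappa\neq0$, a profile, and a point with $\theta\geq\theta_*$ and $N\theta\sim T$, for which both sides of \eqref{far} are comparable.
\item[(c)] There is an admissible $\kappa\in\mathcal B^s$ such that $\limsup_{N\to\infty}N^{s+1-d}|\Psi_K^N(-e^d)|>0$ for every fixed $K$ and every fixed profile with $\chi_0\neq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\theta=r/N$, let $e(r)=N^{1-d}\max_\chi|\Psi_K^N(\eta)|$. By \eqref{psi} and the addition theorem,
\[
N^{2d-2}e(r)^2=\sum_{m\leq K}d_m\Big|\sum_n\sqrt{D_n}\,\kappa(n/N)\,y_{n,m}(\theta)\Big|^2 .
\]
We put $f(r)=e(r)\,(N\sin\theta/(K+1))^\lambda$. For fixed $m$ the $y_{n,m}$ are orthonormal, so
\begin{equation}\label{mass}
\int_0^{\pi N}f(r)^2\dd r\sim\frac1N\sum_n|\kappa(n/N)|^2 .
\end{equation}
Also, \eqref{far} gives
\begin{equation}\label{ftail}
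f(r)\leq c\,\|\kappa\|_{(s)}r^{-s},\qquad r\geq5(K+1).
\end{equation}

(a) For large $N$, the right-hand side of \eqref{mass} is bounded below. Let $0<\varepsilon\leq1/5$. By \eqref{isoeq}, $f(r)^2\leq c\,r^{2\lambda-1}(K+1)^{-2\lambda}$, so the range $r\leq\varepsilon(K+1)$ contributes at most $c\,\varepsilon^{2\lambda}$ to the integral. By \eqref{ftail}, the range $r\geq(K+1)/\varepsilon$ contributes at most $c\,\varepsilon^{2s-1}$. For a small fixed $\varepsilon$, there is thus an $r$ between these ranges with $f(r)^2\geq c/(K+1)$. At this point $e(r)\geq cf(r)$.

(b) Let $\kappa(t)=T\varphi(T(t-1))$, where $\varphi$ is smooth, supported in $[-1/2,1/2]$, and equal to $1$ on $[-1/4,1/4]$. Then $\|\kappa\|_{(s)}\leq cT^s$, and the right-hand side of \eqref{mass} is at least $T/4$. Since $\sum_n|\kappa(n/N)|\leq cN$, Lemma~\ref{loworder} gives $f\leq c$. Together with \eqref{ftail}, this shows that the ranges $r\leq\varepsilon T$ and $r\geq T/\varepsilon$ contribute at most $c(\varepsilon+\varepsilon^{2s-1})T$ to the integral. For a small fixed $\varepsilon$, we obtain $r\in[\varepsilon T,T/\varepsilon]$ with
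\[
f(r)\geq c\geq c'\,\|\kappa\|_{(s)}(1+r)^{-s}.
\]
This implies the reverse of \eqref{far}, and $C=5/\varepsilon$ ensures $\theta\geq\theta_*$.

(c) Let $\phi=\cos\vartheta$ on $[1/2,1]$, where $\vartheta\colon[1/2,1]\to[0,\pi/2]$ is non-decreasing and smooth on $(1/2,1]$, with $\sin\vartheta(t)=(t-1/2)^{s-1}$ near $1/2$ and $\vartheta=\pi/2$ near $1$. The resulting window is smooth except at two points. Near $1/2$ it equals $(t-1/2)_+^{s-1}$. Near $1$ it equals $(1-((t-1)_+/2)^{2s-2})^{1/2}$, which is a finite combination of the powers $(t-1)_+^{k(2s-2)}$, $k\geq1$, plus a function of any prescribed finite smoothness. Hence $\kappa\in\mathcal B^s$, and the Fourier transform of $g(t)=t^\ell\kappa(t)$, $\ell\in\mathbb N_0$, satisfies
\[
\hat g(\tau)=2^{-\ell}\,\Gamma(s)\,\ee^{-\ii\tau/2}(\ii\tau)^{-s}+o(|\tau|^{-s}),\qquad|\tau|\to\infty .
\]
By Poisson summation, $\sum_n(-1)^ng(n/N)=N\sum_{j\text{ odd}}\hat g(\pi Nj)$. As $D_n$ is a polynomial of degree $d-2$, we obtain
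\[
\Psi_K^N(-e^d)=\chi_0\sum_n(-1)^nD_n\kappa\Big(\frac nN\Big)=c\,\chi_0N^{d-1-s}\Big(\sum_{j=1,3,5,\dots}j^{-s}\cos\frac{\pi(Nj+s)}2+o(1)\Big).
\]
The last series equals $\cos(\pi s/2)(1+3^{-s}+5^{-s}+\cdots)$ if $N\equiv0\bmod4$. It equals $-\sin(\pi s/2)(1-3^{-s}+5^{-s}-\cdots)$ if $N\equiv1\bmod4$. At least one of these values is nonzero.
\end{proof}

By (a), neither the exponent $1/2$ nor the factor $(K+1)^{s-1/2}$ in \eqref{isoeq} can be improved for any nonzero window. By (c), the decay order $s$ is optimal even for fixed $K$ and for windows which generate tight frames.

\section{Convergence in Banach spaces}\label{sec5}
In this section, $K$ and an admissible window $\kappa$ are fixed, and constants may depend on them. We recall the frames of \cite[Section~3]{S}. For $j\geq1$, let $\eta_{j,\ell}$ and $\omega_{j,\ell}\geq0$ be the nodes and weights of a quadrature rule which is exact on $\Pi_{2^{j+1}}(\Sp^{d-1})$, and choose $g_{j,\ell}\in SO(d)$ with $g_{j,\ell}e^d=\eta_{j,\ell}$. Let $h_{j,m}$ and $\mu_{j,m}>0$ form a quadrature rule for the normalized Haar measure on the stabilizer $SO(d-1)$ of $e^d$, exact for polynomials of degree $2\min(K,2^j)$ in the matrix entries. The functions
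\[
\Psi^{j,\ell,m}(\eta)=\sqrt{\omega_{j,\ell}\,\mu_{j,m}}\;\Psi_K^{2^{j-1}}\big(h_{j,m}^{-1}g_{j,\ell}^{-1}\eta\big),
\]
together with the constant $1$, form a tight frame for $L^2(\Sp^{d-1})$. Let $\Lambda_{J,I}f$ be the partial sum of the frame expansion which contains all terms up to scale $J$, and the terms of scale $J+1$ with $(\ell,m)$ in an arbitrary set $I$. By \cite[Lemma~5.1]{S}, whose proof does not use smoothness,
\begin{equation}\label{Lambda}
\Lambda_{J,I}f=\sum_n\phi^2(n/2^J)\operatorname{proj}_nf+\sum_{(\ell,m)\in I}\langle f,\Psi^{J+1,\ell,m}\rangle\,\Psi^{J+1,\ell,m},
\end{equation}
where $\operatorname{proj}_n$ is the projection onto $\Hh_n^d$. In \cite{S}, the next estimate is proved for $C^\infty$ windows and for grids satisfying an additional inequality of Marcinkiewicz--Zygmund type \cite[Assumption~5.2]{S}. As there, $L^\infty$ stands for the continuous functions.

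\begin{corollary}
Let $\kappa\in\mathcal B^s$ be admissible with $s>d/2$. For all quadrature rules as above, $1\leq p\leq\infty$ and $f\in L^p(\Sp^{d-1})$,
\[
\|f-\Lambda_{J,I}f\|_p\leq c\inf_{g\in\Pi_{2^{J-1}}(\Sp^{d-1})}\|f-g\|_p,\qquad J\in\mathbb N .
\]
\end{corollary}
\begin{proof}
Since $\Lambda_{J,I}$ reproduces $\Pi_{2^{J-1}}(\Sp^{d-1})$, it suffices to bound both operators in \eqref{Lambda} uniformly on $L^p$. Let $N=2^J$. By \eqref{trivial} and \eqref{far}, $|\Psi_K^N(\eta)|\leq cH(\theta)$, where
\[
H(\theta)=N^{d-1}(1+N\theta)^{-s}(1+N\sin\theta)^{-\lambda}.
\]
Because $s>\lambda+1$, we have $\int H(\theta)\dd\omega_{d-1}\leq c\int_0^\infty r^\lambda(1+r)^{-s}\dd r\leq c$.

Let $\phi_0$ be a smooth cutoff which equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. The operators $\sum_n\phi_0(n/N)\operatorname{proj}_n$ are uniformly bounded on $L^p$ by \cite[Theorem~2.6.3]{DX}. The difference
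\[
\phi^2-\phi_0=(1-\phi_0)\,\kappa^2(2\,\cdot)-\phi_0\,\kappa^2
\]
lies in $\mathcal B^s$, since $B^s_{1,\infty}(\mathbb R)$ is an algebra for $s>1$ \cite[Section~2.8.3]{T}. Its convolution kernel is a wavelet with $K=0$ and is therefore bounded by $cH$. This settles the first operator.

For the second one, we use that every cap of radius $1/N$ carries a total weight of at most $cN^{1-d}$. This regularity of positive rules is due to Reimer \cite{R}. To verify it, let $g$ be the reproducing kernel of $\Pi_{\lfloor N/2\rfloor}(\Sp^{d-1})$ at the center $x$ of the cap, so that $g(x)=\|g\|_\infty=\|g\|_2^2\sim N^{d-1}$. Bernstein's inequality gives $g\geq g(x)/2$ on the cap, and the rule integrates $g^2$ exactly.

Now $H(\theta)\sim H(\theta')$ for $|\theta-\theta'|\leq1/N$. Averaging over the caps around the nodes, we obtain
\[
\sum_\ell\omega_{J+1,\ell}\,H(\dist(\eta_{J+1,\ell},\eta))\leq c\int_{\Sp^{d-1}}H(\dist(x,\eta))\dd\omega_{d-1}(x)\leq c .
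\]
Since $\sum_m\mu_{J+1,m}=1$, the kernel of the second operator at $(\eta,x)$ is bounded by
\[
c\sum_\ell\omega_{J+1,\ell}\,H(\dist(\eta_{J+1,\ell},\eta))\,H(\dist(\eta_{J+1,\ell},x)).
\]
Its integral in either variable is bounded, and Schur's test completes the proof.
\end{proof}

\section{Highly directional wavelets}\label{sec6}
The proof of tightness in \cite{S} treats each scale separately, so $K$ may grow with the scale. To conclude, we describe the resulting wavelets for two explicit profiles. In this section, $\kappa$ is an admissible $C^\infty$ window, $q\geq2$, and constants may depend on $\kappa$ and $q$.

Fix an even $h_0\in C^\infty(\mathbb R)$ which is supported in $[-1,1]$ and equals $1$ on $[-1/2,1/2]$. For $K\geq d$, our first profile is
\begin{equation}\label{prof1}
\chi(u)=\gamma\sum_{m}h_0\Big(\frac{m+\alpha}K\Big)Z_m(u_{d-1}),
\end{equation}
where $\|\chi\|_2=1$ forces $\gamma\sim K^{-\lambda}$. For $K\geq1$, the second profile is
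\begin{equation}\label{prof2}
\chi(u)=\sum_{\substack{0\leq m\leq K\\K-m\text{ even}}}\sqrt{\gamma_m}\;Z_m(u_{d-1}),\qquad\gamma_m=\frac{\Gamma(\alpha+1)\,K!}{2^K\big(\frac{K-m}2\big)!\;\Gamma\big(\alpha+\frac{K+m}2+1\big)}.
\end{equation}
It is normalized because $t^K=\sum\gamma_mZ_m(t)$. For $d>3$, the wavelets of optimal directionality in \cite[Section~6.2]{S} have the nonzero components $\zeta_{(m,0,\dots,0)}=(-1)^{\lfloor m/2\rfloor}\sqrt{d_m\gamma_m}$, $K-m$ even. Their profile is thus \eqref{prof2}, up to a factor $1$ or $-\ii$.

\begin{lemma}\label{plate}
Let $M\geq1$ and $N\geq4(M+1)$, and let $h\in C^\infty(\mathbb R)$ be even and supported in $[-1,1]$. For some $p=p(d,q)$,
\[
|G_{h,M}(\eta,u)|\leq c\,\|h\|_{C^p}N^{d-1}\big(1+N|\langle\eta,u\rangle|+N\theta/M\big)^{-q}.
\]
\end{lemma}
\begin{proof}
The function $G_{h,M}(\cdot,u)$ has the form \eqref{psi} with $K=\lfloor M\rfloor$ and an unnormalized profile of norm at most $cM^\lambda\|h\|_\infty$. If $\theta\leq\theta_*$, then $N\theta\leq10M$ and $\cos\theta\geq1/2$, so Proposition~\ref{kernel} gives the claim. Otherwise $N\theta\geq M$, and \eqref{far} with $s=q+\lambda$ gives the bound $c\|h\|_\infty N^{d-1}(1+N\theta)^{-q}$. This suffices, since $|\langle\eta,u\rangle|\leq\theta$.
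\end{proof}

\begin{theorem}\label{aniso}
Let $N\geq4(K+1)$. Put $M=K$ for the profile \eqref{prof1} and $M=\sqrt K$ for the profile \eqref{prof2}. Then
\begin{equation}\label{anisoeq}
|\Psi_K^N(\eta)|\leq\frac{c\,N^{d-1}M^{-(d-2)/2}}{(1+N|\eta_{d-1}|+N\theta/M)^q},\qquad\eta\in\Sp^{d-1}.
\end{equation}
Furthermore, for every $0<p\leq\infty$,
\begin{equation}\label{norms}
\|\Psi_K^N\|_p\sim N^{(d-1)(1-1/p)}M^{(d-2)(1/p-1/2)}.
\end{equation}
The constants are independent of $N$ and $K$, and those in \eqref{norms} may depend on $p$.
\end{theorem}
\begin{proof}
For \eqref{prof1} we have $\Psi_K^N=\gamma\,G_{h_0,K}(\cdot,e^{d-1})$, so \eqref{anisoeq} follows from Lemma~\ref{plate}.

Consider \eqref{prof2}. By Corollary~\ref{iso}, we may assume $K\geq4$. The product formula for the Gamma function gives $\sqrt{\gamma_m}=\gamma\,F(m+\alpha)$, where now
\[
\gamma^2=\frac{\Gamma(\alpha+1)\,K!}{2^K\,\Gamma\big(\frac{K+\alpha}2+1\big)^2},\qquad F(z)=\prod_{j\geq1}\Big(1-\frac{z^2}{(K+\alpha+2j)^2}\Big)^{1/2}.
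\]
By Stirling's formula, $\gamma\sim K^{-\lambda/2}=M^{-\lambda}$. The function $F$ is even and holomorphic for $|z|<K+\alpha+2$. Since $|1-w|^2\leq1-2\operatorname{Re}w+|w|$ for $|w|\leq1$, we have in this disc
\begin{equation}\label{gauss}
|F(x+\ii y)|^4\leq\ee^{-\tau(x^2-3y^2)},\qquad\tau=\sum_{j\geq1}(K+\alpha+2j)^{-2}\sim\frac1K .
\end{equation}
Cauchy's estimate on discs of radius $\sqrt K/2$ yields
\[
|F^{(\ell)}(x)|\leq c_\ell K^{-\ell/2}\ee^{-cx^2/K},\qquad-K/2\leq x\leq K/2 .
\]
Let $M_j=2^j\sqrt K$, and let $j_0\geq0$ be the largest index with $M_{j_0}\leq K/2$. We put
\[
f_0(t)=F(M_0t)\,h_0(t),\qquad f_j(t)=F(M_jt)\,\big(h_0(t)-h_0(2t)\big),\quad1\leq j\leq j_0 .
\]
These functions are even, are supported in $[-1,1]$, and satisfy $\|f_j\|_{C^\ell}\leq c_\ell2^{j\ell}\ee^{-c4^j}$. Moreover,
\[
F(z)=\sum_{j\leq j_0}f_j(z/M_j)+F(z)\big(1-h_0(z/M_{j_0})\big),\qquad0\leq z\leq K+\alpha .
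\]
Since $Z_m(-t)=(-1)^mZ_m(t)$, the $j$-th term contributes
\[
\frac\gamma2\Big(G_{f_j,M_j}(\eta,e^{d-1})+(-1)^KG_{f_j,M_j}(\eta,-e^{d-1})\Big)
\]
to $\Psi_K^N(\eta)$. By Lemma~\ref{plate}, this is at most $2^{j(\ell+q)}\ee^{-c4^j}$ times the right-hand side of \eqref{anisoeq}, for some $\ell=\ell(d,q)$. These factors are summable in $j$. The remaining term vanishes for $z\leq K/8$. By \eqref{gauss}, it corresponds to a part of $\chi$ with norm at most $c\,\gamma K^\lambda\ee^{-cK}$. Corollary~\ref{iso} bounds its contribution by $c\,\gamma K^{\lambda+q}\ee^{-cK}N^{d-1}(1+N\theta)^{-q}$. This proves \eqref{anisoeq}.

Finally, let $A=N^{d-1}M^{-\lambda}$ and $v=M^{d-2}N^{1-d}$. For $r\geq1$, the set where $N|\eta_{d-1}|\leq r$ and $N\theta\leq rM$ has measure at most $c\,r^{d-1}v$. Hence \eqref{anisoeq} with large $q$ gives $\|\Psi_K^N\|_p\leq c_pAv^{1/p}$, which is the upper bound in \eqref{norms}. Parseval's identity gives $\|\Psi_K^N\|_2^2\sim N^{d-1}=A^2v$. As in \cite{NPW2,S}, the lower bounds now follow from $\|f\|_2^2\leq\|f\|_\infty^{2-p}\|f\|_p^p$ for $p<2$, and from H\"older's inequality $\|f\|_2^2\leq\|f\|_p\|f\|_{p'}$ for $p>2$.
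\end{proof}

The wavelets in Theorem~\ref{aniso} are thus concentrated on a plate of thickness $1/N$ and radius $M/N$. In particular, the wavelets of \cite[Section~6.2]{S} have aspect ratio $\sqrt K$ and $L^1$-norm of order $K^{(d-2)/4}$. For $M\sim\sqrt N$ we obtain the height $N^{(3d-2)/4}$ and the parabolic scaling found in \cite{Scurv} for polynomial curvelets, which do not themselves belong to the class \eqref{psi}. The profile \eqref{prof1} realizes every aspect ratio from a constant up to order $N$.

\begin{thebibliography}{99}
\bibitem{DX} F.~Dai and Y.~Xu, \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}, Springer, 2013.
\bibitem{HKS} M.~Hasannasab, L.~Kaldewey and F.~Schoppert, Directional polynomial frames on spheres, arXiv:2601.15883, 2026.
\bibitem{MDW} J.~D.~McEwen, C.~Durastanti and Y.~Wiaux, Localisation of directional scale-discretised wavelets on the sphere, \emph{Appl. Comput. Harmon. Anal.} 44 (2018), 59--88.
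\bibitem{NPW1} F.~J.~Narcowich, P.~Petrushev and J.~D.~Ward, Localized tight frames on spheres, \emph{SIAM J. Math. Anal.} 38 (2006), 574--594.
\bibitem{NPW2} F.~J.~Narcowich, P.~Petrushev and J.~D.~Ward, Decomposition of Besov and Triebel--Lizorkin spaces on the sphere, \emph{J. Funct. Anal.} 238 (2006), 530--564.
\bibitem{PX} P.~Petrushev and Y.~Xu, Localized polynomial frames on the interval with Jacobi weights, \emph{J. Fourier Anal. Appl.} 11 (2005), 557--575.
\bibitem{R} M.~Reimer, Hyperinterpolation on the sphere at the minimal projection order, \emph{J. Approx. Theory} 104 (2000), 272--286.
\bibitem{Sedge} F.~Schoppert, Edge detection with polynomial frames on the sphere, arXiv:2502.09979, 2025.
\bibitem{S} F.~Schoppert, Directional polynomial wavelets on spheres, arXiv:2502.16476, 2025.
\bibitem{Scurv} F.~Schoppert, Polynomial curvelets on higher-dimensional spheres, arXiv:2603.12825, 2026.
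\bibitem{Sz} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.
\bibitem{T} H.~Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.
\bibitem{V} N.~Ja.~Vilenkin, \emph{Special Functions and the Theory of Group Representations}, American Mathematical Society, 1968.
\bibitem{WSW} Y.~G.~Wang, I.~H.~Sloan and R.~S.~Womersley, Riemann localisation on the sphere, \emph{J. Fourier Anal. Appl.} 24 (2018), 141--183; arXiv:1510.06834.
\bibitem{WU} J.~P.~Ward and M.~Unser, Harmonic singular integrals and steerable wavelets in $L_2(\mathbb R^d)$, \emph{Appl. Comput. Harmon. Anal.} 36 (2014), 183--197.
\bibitem{WMVB} Y.~Wiaux, J.~D.~McEwen, P.~Vandergheynst and O.~Blanc, Exact reconstruction with directional wavelets on the sphere, \emph{Mon. Not. R. Astron. Soc.} 388 (2008), 770--788.
\end{thebibliography}

\end{document}
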